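# Finding the resolution limit of data driven discretizations for viscous conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learned discretizations can integrate Burgers' equation on grids several times coarser than standard methods require. It has not been known how large this gain can be, or whether it can be guaranteed. Here we answer both questions for viscous conservation laws with uniformly convex flux and for their potential-flow analogues in any dimension. With viscosity $\eta$ and time step $\tau$, the limiting mesh size is the diffusion length $\sqrt{\eta\tau}$, which exceeds the shock width by a factor $\mathrm{Re}^{1/2}$. Below this length, the coarse data predict the velocity everywhere, including inside unresolved shocks, to arbitrarily high order and uniformly in $\eta$. Above it, no method can guarantee better than first-order accuracy. For unforced Burgers' equation we determine the best possible error to within an absolute constant and attain it with an explicit formula. We also give a learned scheme that is stable for every training set, with an error bound independent of the domain size.

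A coarse grid discards information. A sub-grid model succeeds when the discarded information either can be inferred from what remains or has no effect on the future. Bar-Sinai, Hoyer, Hickey and Brenner [1] showed that a neural network can do much of the inferring. Their *data driven discretizations* integrate several one-dimensional equations on grids 4–8 times coarser than standard schemes need. The evidence was numerical, and they identified stability and higher dimensions as open problems.

Here we study how much of the discarded information matters. For their principal example, Burgers' equation, and for every uniformly convex flux, we prove that the attainable coarsening factor is unbounded and grows as the square root of the Reynolds number. The reason is that information flows into shocks and does not come back out. The solution therefore only has to be reconstructed where it will influence the future, and there it is smooth on a scale much larger than the shock width. All results are analytical; we report no simulations.

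**Related work.** Learned interpolation has reached coarsening factors of 8–10 per dimension in two-dimensional turbulence [2]. Stability can be enforced by correcting a learned update [3], and neural fluxes with vanishing entropy residuals converge under mesh refinement [4]. On the negative side, the map that a closure must learn is generally multivalued [5, 6]. Our results measure this ambiguity for convex fluxes and locate the mesh size at which it becomes negligible. Direct resolution of Burgers' equation takes a number of degrees of freedom proportional to $\mathrm{Re}$ [7]. To our knowledge, no earlier result guarantees accuracy inside shocks from data on a fixed uniform grid, with a coarsening factor that grows with $\mathrm{Re}$.

Several of our ingredients are established. The closest numerical analysis concerns large-time-step schemes with high-order interpolation for inviscid convex Hamilton–Jacobi equations [8, 9]. Inviscid value functions are known to be differentiable along optimal trajectories [10]. Evans' adjoint method [11] gives integrated viscous counterparts of this fact, which were recently used to find the optimal vanishing viscosity rate [12]. Our main technical step is an exponential moment bound of this kind, from which we obtain control of all derivatives. Log-sum-exp formulas based on the Cole–Hopf transformation [13] appear in optimization [14] and, on grids, in optimal transport [15]. The exponential accuracy of lattice sums of Gaussians is classical [16]. Our learned model adapts McShane's extension formula [17].

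## 1 Sub-grid information in viscous conservation laws

Consider

$$
\partial_t u+H(\nabla u)=\eta\Delta u+V(x,t),\qquad x\in\mathbb R^d. \tag{1}
$$

In one dimension the velocity $v=\nabla u$ obeys the conservation law

$$
\partial_t v+\partial_x\big(H(v)-\eta\,\partial_xv\big)=\partial_xV .
$$

We assume that $\kappa\,\mathrm{Id}\le D^2H\le K\,\mathrm{Id}$ with $\kappa>0$, and that all higher derivatives of $H$ are bounded. The forcing $V$ is piecewise continuous in time, and it and all its spatial derivatives are bounded.

The coarse data are the values of $u$, up to an additive constant, at the nodes $x_j=hj$, $j\in\mathbb Z^d$. In one dimension these are equivalent to the cell averages used in [1], since

$$
\bar v_j=\frac{u(x_{j+1})-u(x_j)}{h}.
$$

In higher dimensions we use the term cell averages for the same difference quotients along each axis. A *closure* is any rule that predicts the solution at time $t+\tau$ from the coarse data at time $t$ and the forcing. This includes every network of [1], integrated for a time $\tau$.

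Fix a speed $U$ and take $0<\eta\le\tau\le1$. A solution is *admissible* if it exists from time $-\tau$ onward and satisfies $|v|\le U$. No regularity beyond this is assumed at time $-\tau$. Smooth initial data $u_0$ at time zero are covered, because they extend backward as a steady state with forcing $H(\nabla u_0)-\eta\Delta u_0$. Periodic velocity fields of any period are also covered.

Constants $C$ and $c$ may depend on $d,H,U$, the derivative bounds of $V$ and the orders of approximation. They never depend on $\eta,h,\tau$ or the domain size. The two dimensionless parameters are

$$
\mathrm{Re}=\frac{U^2\tau}{\eta},\qquad \theta=\frac{h}{\sqrt{\eta\tau}} .
$$

**Burgers' equation.** Here $H=|v|^2/2$, and the stationary shock is $v=-U\tanh(Ux/2\eta)$. A piecewise polynomial of fixed degree can follow this profile uniformly only if $h\lesssim\eta/U$. We therefore measure coarsening by

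$$
\frac{h}{\eta/U}=\theta\,\mathrm{Re}^{1/2}. \tag{2}
$$

A method that is uniformly accurate at fixed $\theta$ gains a factor proportional to $\mathrm{Re}^{1/2}$ in each dimension.

## 2 Models for the coarse time step

Each model advances nodal values $g_j^n\approx u(x_j,n\tau)$, starting from exact values at $n=0$. The local models use the stencil radius

$$
R=a\tau+\frac{\eta\tau}{h},\qquad a=\max_{|P|\le U}|\nabla H(P)| .
$$

**Conservation and stability.** All our models commute with the addition of a constant to $g$. The quantity $J_j=(g_j^n-g_j^{n+1})/\tau$ therefore depends only on the cell averages and the forcing. In one dimension this gives the conservative update

$$
\bar v_j^{\,n+1}=\bar v_j^{\,n}-\frac{\tau}{h}\,(J_{j+1}-J_j).
$$

If a model is also monotone in $g$, it cannot increase the maximum distance between two states [18]. One-step errors then at most add up.

**Softmax representation.** For Burgers' equation, let $G_s(x)=(4\pi\eta s)^{-d/2}e^{-|x|^2/4\eta s}$ and set $g_i^{n+1}=g^{n+1}(x_i)$, where

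$$
g^{n+1}(x)=-2\eta\log\!\!\sum_{|x_j-x|\le R}\!\! h^d\,G_\tau(x-x_j)\,
\exp\!\Big(-\frac{g_j^n+W_r(x,\tau;x_j)}{2\eta}\Big). \tag{3}
$$

The forcing enters through $r$ steps of the usual short-time recursion for heat kernels. With $s$ measured from the start of the step, $W_0=0$ and

$$
W_{r+1}(x,s;y)=\int_0^sF[W_r]\Big(y+\frac\sigma s(x-y),\sigma\Big)d\sigma,
\qquad F[W]=V-\tfrac12|\nabla W|^2+\eta\Delta W. \tag{4}
$$

This model is monotone. Without forcing, $W_r=0$, and the predicted velocity is $\sum_j\alpha_j(x-x_j)/\tau$ with solution-dependent softmax weights $\alpha_j$.

**Reconstruction and evolution.** For a general flux, let $I$ be centered piecewise Lagrange interpolation with $2k$ points in each direction. Solve (1) for a time $\tau$ from the data $Ig^n$, call the result $g^{n+1}(x)$, and sample it at the nodes. No limiter is used, so $Ig^n$ has spurious oscillations at shocks.

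**Learned min–max model.** Take any finite, nonempty set of admissible training solutions $u^{[m]}$ with forcings $V^{[m]}$. From each, store the stencil values at time $0$, the local forcing, and the label $u^{[m]}(0,\tau)$. Define

$$
g_i^{n+1}=\min_m\Big\{u^{[m]}(0,\tau)+\max_{|x_j|\le R}\big[g^n_{i+j}-u^{[m]}(x_j,0)\big]
+\tau\sup\big[V(x_i+y,n\tau+s)-V^{[m]}(y,s)\big]\Big\}, \tag{5}
$$

where the supremum is over $|y|\le R$ and $0\le s\le\tau$. As a function of $g^n$, this is a monotone convolutional network with one maximum layer and one minimum layer.

## 3 Results

**Burgers' equation.** Without forcing, the best error that any closure can achieve is determined up to an absolute constant. Write

$$
q=\exp(-2\pi^2/\theta^2)=\exp(-2\pi^2\eta\tau/h^2).
$$

**Theorem 1.** *Let $d=1$, $H=v^2/2$, $V=0$ and $13\eta/U\le h\le U\tau/4$. Let $\mathcal E$ be the infimum over all closures of the worst error in $v(x,\tau)$, taken over all $x$ and all admissible solutions. Then*

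$$
\frac{Uq}{16}\le\mathcal E\le 7Uq .
$$

*If $q\le1/4$, model (3) with $R=\infty$ achieves the upper bound, and its nodal error after $n$ steps is at most $9n\eta q$.*

The transition is abrupt. Take $\eta=0.01$ as in [1], with $\tau=1$ and $U=2$. Resample factors of 8, 16 and 32 on their 512-point grid then give $q\approx10^{-9}$, $0.006$ and $0.28$.

The next result includes the forced problem on which [1] was trained.

**Theorem 2.** *Let $H=|v|^2/2$ in any dimension. For all $k,r\ge1$ there is $\theta_k>0$ such that, for $\theta\le\theta_k$, every admissible solution and every $n$, model (3) satisfies*

$$
\sup_j|g_j^n-u(x_j,n\tau)|\le Cn\big(\eta\,\theta^{2k}+\tau^{r+1}\big).
$$

For example, fix $0<\gamma<1/2$ and take $\tau=\eta^\gamma$ and $h=\eta^{1/2+\gamma}$. By choosing $r$ large, the error in the cell averages over a fixed time can be made smaller than any prescribed power of $\eta$. In one dimension this takes $O(\eta^{-1-2\gamma})$ kernel evaluations per unit length and time. An explicit resolved calculation takes of order $\eta^{-2}$ cell updates.

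**Other fluxes and dimensions.** The threshold does not rely on the Cole–Hopf transformation. The following is our main result.

**Theorem 3.** *Let $H$ and $d$ be arbitrary.*

*(a) For every $k\ge1$ there is $\theta_k>0$ such that, for $\theta\le\theta_k$, every admissible solution and $1\le n\le c\,\theta^{-k}$, reconstruction and evolution satisfies*

$$
\|g^n-u(\cdot,n\tau)\|_\infty\le Cn\,\eta\,\theta^{2k},\qquad
\|\nabla g^n-v(\cdot,n\tau)\|_\infty\le C\sqrt n\;\theta^k .
$$

*(b) Let $V=0$ and $h\le\kappa U\tau$. For every closure there is an admissible solution on which some cell average at time $\tau$ is predicted with error at least*

$$
\frac{h}{8\pi^2K\tau}\,e^{-4\pi^2/\theta^2}.
$$

The norms in (a) are over all of $\mathbb R^d$, so the estimate holds inside shocks, even as they form and merge. For a fixed tolerance and number of steps, a fixed $\theta$ suffices at every Reynolds number. By (2), the number of stored values is then smaller than on a resolved grid by a factor proportional to $\mathrm{Re}^{d/2}$. Part (b) shows that once $\theta\gtrsim1$, no architecture or amount of training can guarantee better than first-order accuracy.

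**Learning from data.** Say that a training set has *coverage* $\delta$ for a solution $u$ if, at every node $x_i$ and step $n$, some example $m$ satisfies

$$
\operatorname*{osc}_{|x_j|\le R}\big[u(x_i+x_j,n\tau)-u^{[m]}(x_j,0)\big]
+\tau\operatorname{osc}\big[V(x_i+y,n\tau+s)-V^{[m]}(y,s)\big]\le\delta .
$$

Here osc denotes supremum minus infimum, over the same ranges as in (5).

**Theorem 4.** *For every training set, model (5) is nonexpansive in the maximum norm, and its cell averages obey*

$$
\|\bar v^{\,n}\|_\infty\le\|\bar v^{\,0}\|_\infty+n\tau\|\nabla V\|_\infty .
$$

*For every $k\ge1$ there is $\theta_k>0$ such that, if $\theta\le\theta_k$ and the training set has coverage $\delta$ for an admissible solution $u$, then for all $n$*

$$
\sup_j|g_j^n-u(x_j,n\tau)|\le n\big(\delta+C\tau\theta^k\big).
$$

Stability thus holds however the model is trained, and accuracy depends only on local coverage. Modulo constants, the stencil values range over a bounded finite-dimensional set. For any compact family of forcings and any $\delta>0$, one finite training set therefore serves all domain sizes.

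## 4 Discussion and conclusion

For convex fluxes, the coarsening factor of 4–8 observed in [1] is not an intrinsic limit. The limit is proportional to $\mathrm{Re}^{1/2}$, it is attained in every dimension, and high accuracy on such grids is compatible with unconditional stability. The proofs suggest a design principle: predict over a time step long enough for diffusion to cross a cell. Errors made in reconstructing a shock are then absorbed by the shock before the next output.

These results have limitations. They compare resolutions asymptotically, and only Theorem 1 has explicit upper-bound constants. The stencils are wider than those of [1], spanning about $a\tau/h+\theta^{-2}$ cells on each side. We obtain a cheap explicit model only for Burgers' equation. For other fluxes, Theorem 3 uses an exact evolution step, and the training set in Theorem 4 may need to be exponentially large in the stencil size. The lower bounds are worst-case statements, and restricted families of solutions may allow coarser grids.

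Finally, the proofs use convexity and the maximum principle. They do not cover the Korteweg–de Vries and Kuramoto–Sivashinsky examples of [1], or flows with vorticity. Whether a similar gap between the smallest scale and the necessary mesh size exists for those systems remains open.

# Supplemental Materials

## Appendix I: Units and standard estimates

**Units.** Dividing $x,t,u,\eta,h$ by $\tau$ sets $\tau=1$. This preserves $H,U,\theta$ and does not increase the derivatives of $V$. We call these *step units*; in them $\eta\le1$.

Dividing further $x$ by $\sqrt\eta$ and $u$ by $\eta$ gives *diffusive units*. The viscosity is now $1$, the mesh is $\theta$, and the flux and forcing are

$$
H(\sqrt\eta P)/\eta,\qquad V(\sqrt\eta x,t)/\eta .
$$

We keep the names $H$ and $V$ for these. The constants $\kappa,K$ are unchanged, and derivatives of order $m\ge2$ acquire the factor $\eta^{m/2-1}\le1$. The speed bound becomes $U/\sqrt\eta$. We use diffusive units unless stated otherwise, and let $B$ bound $|D^2V|$.

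**Backward characteristics.** For an admissible $u$, put

$$
b=\nabla H(\nabla u),\qquad L=\partial_s+b\cdot\nabla-\Delta .
$$

Fix a target point $x$ at time $1$. With $\mathsf W$ a standard Brownian motion, define

$$
Y_s=x-\int_s^1b(Y_\sigma,\sigma)\,d\sigma+\sqrt2\,\mathsf W_{1-s}.
$$

The density $p(y,s)$ of $Y_s$ solves $-\partial_sp=\Delta p+\operatorname{div}(bp)$. We abbreviate $p(y)=p(y,0)$. For the functions $f$ used below, which have bounded gradients, Itô's formula gives

$$
f(x,1)=\mathbb E f(Y_0,0)+\mathbb E\int_0^1Lf(Y_s,s)\,ds. \tag{S1}
$$

**Semiconcavity.** For a unit vector $e$, differentiating (1) twice gives $Lu_{ee}\le-\kappa u_{ee}^2+B$. The function $1/(\kappa(s+1))+\sqrt{B/\kappa}$ is a supersolution of this inequality. Hence

$$
D^2u\le\Lambda\,\mathrm{Id}\quad\text{for }s\ge-\tfrac12,\qquad \Lambda=2/\kappa+\sqrt{B/\kappa}. \tag{S2}
$$

**Interior regularity.** We use two standard parabolic estimates (see, e.g., [19]).

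- Suppose $\partial_sf-\Delta f=\operatorname{div}\Phi$ in a cylinder, with $f$ and $\Phi$ bounded in $L_s^\infty C_x^\beta$, $\beta\ge0$. Then $f$ is bounded in $L_s^\infty C_x^{\beta'}$ on smaller cylinders, for every $\beta'<\beta+1$. This follows from Duhamel's formula with a cutoff.
- A nonnegative solution of $\partial_sf-\Delta f=\operatorname{div}(bf)$ with bounded $b$ is bounded on smaller cylinders by a constant times its $L^1$ norm.

Smaller cylinders may share the final time of the original one.

Apply the first estimate repeatedly to $\nabla u$, on cylinders of size $\eta$ in both space and time. In the original units, any solution with bounded velocity then satisfies

$$
\|D^2u\|_\infty\le C/\eta \tag{S3}
$$

once it has evolved for a time $\eta$.

## Appendix II: Backward characteristics avoid shocks

Write $\langle z\rangle^2=1+|z|^2$. We measure the roughness of $u(\cdot,0)$ near $y$ by

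$$
M(y)=1+\sup_z\frac{u(y,0)+\nabla u(y,0)\cdot z-u(y+z,0)}{\langle z\rangle^2}.
$$

The speed bound gives $1\le M\le1+U/\sqrt\eta$. At a shock $M$ is of order $\eta^{-1/2}$, but along backward characteristics it is of order one.

**Lemma 1.** $\mathbb E\,e^{cM(Y_0)}\le C$.

*Proof.* Fix $\ell\in\mathbb R^d$ and define

$$
u^\pm(y,s)=u\big(y\pm(1-s)\ell,s\big),\qquad D_\ell=2u-u^+-u^-,\qquad \rho^\pm=\nabla u^\pm-\nabla u .
$$

Define $V^\pm$ in the same way. From (1),

$$
L(u-u^\pm)=H(\nabla u^\pm)-H(\nabla u)-b\cdot\rho^\pm+V-V^\pm\pm\ell\cdot(\nabla u+\rho^\pm).
$$

On adding the two identities, the terms $\pm\ell\cdot\nabla u$ cancel. Uniform convexity gives

$$
LD_\ell\ge\frac\kappa2\big(|\rho^+|^2+|\rho^-|^2\big)+\ell\cdot(\rho^+-\rho^-)-B|\ell|^2 .
$$

Since $|\nabla D_\ell|^2\le2(|\rho^+|^2+|\rho^-|^2)$, the choice $\lambda=\kappa/8$ yields

$$
LD_\ell-\lambda|\nabla D_\ell|^2\ge-C_0|\ell|^2,\qquad C_0=2/\kappa+B .
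$$

Thus $f=\exp(\lambda D_\ell+\lambda C_0|\ell|^2s)$ satisfies $Lf\ge0$. Because $D_\ell(x,1)=0$, (S1) gives

$$
\mathbb E\,e^{\lambda D_\ell(Y_0,0)}\le e^{\lambda C_0|\ell|^2}.
$$

Let $t\ge0$. Apply Markov's inequality and sum over $\ell\in\mathbb Z^d$. Outside an event of probability $Ce^{-\lambda t}$,

$$
D_\ell(Y_0,0)\le t+(C_0+1/\lambda)|\ell|^2\quad\text{for all }\ell\in\mathbb Z^d. \tag{S4}
$$

Let $\Psi(z)$ be the numerator in the definition of $M(Y_0)$. By (S2), $\Psi(\ell)\le D_\ell+\Lambda|\ell|^2/2$, and $\Psi(z)+\Lambda|z|^2/2$ is convex. The maximum of this convex function on each unit lattice cube is attained at a vertex. So (S4) implies $\Psi(z)\le t+C\langle z\rangle^2$ for all $z$, and hence $M(Y_0)\le t+C$. This exponential tail bound proves the lemma. ∎

Next we show that $M$ controls all derivatives of both $u$ and $p$.

**Lemma 2.** *For every $y$:*

*(a) If $|y'-y|\le3$, then $M(y')\le CM(y)$ and $|\nabla u(y',0)-\nabla u(y,0)|\le CM(y)$.*

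*(b) $|\nabla^mu(y,0)|\le C_mM(y)^m$ for $m\ge2$.*

*(c) $|\nabla^mp(y)|\le C_m\int_{|y'-y|\le2}M(y')^{m+d}p(y')\,dy'$ for $m\ge0$.*

*Proof.* Write $M=M(y)$.

*Step 1: a moving frame.* Solve

$$
\dot Z=\nabla H(P),\qquad \dot P=\nabla V(Z,s),\qquad \dot\alpha=V(Z,s)+P\cdot\nabla H(P)-H(P),
$$

with $(Z,P,\alpha)=(y,\nabla u(y,0),u(y,0))$ at $s=0$. Then $\omega(z,s)=u(Z+z,s)-\alpha-P\cdot z$ satisfies

$$
\partial_s\omega+\tilde H(\nabla\omega,s)=\Delta\omega+\tilde V,
$$

where

$$
\tilde H(Q,s)=H(P+Q)-H(P)-\nabla H(P)\cdot Q,\qquad
\tilde V=V(Z+z,s)-V(Z,s)-\nabla V(Z,s)\cdot z .
$$

We have $0\le\tilde H\le K|Q|^2/2$, $|\tilde V|\le B|z|^2/2$ and $D^2\omega\le\Lambda\,\mathrm{Id}$. At time zero,

$$
-M\langle z\rangle^2\le\omega(z,0)\le\Lambda|z|^2/2,\qquad\omega(0,0)=0 .
$$

*Step 2: two comparison estimates.* The equation and semiconcavity give

$$
\partial_s\omega\le C\langle z\rangle^2. \tag{S5}
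$$

Also, for $N\ge1$ and $\beta\in\mathbb R$,

$$
\omega(\cdot,s_0)\ge\beta-N\langle z\rangle^2
\;\Longrightarrow\;
\omega(\cdot,s)\ge\beta-2N\langle z\rangle^2\quad\text{for }0\le s-s_0\le c_0/N. \tag{S6}
$$

To prove (S6), substitute $\beta-N\big(1+N(s-s_0)/c_0\big)\langle z\rangle^2$ into the equation. Its residual is at most

$$
N^2\langle z\rangle^2\big(-1/c_0+8K+4d+B/2\big),
$$

which is negative for small $c_0$. Since $\omega$ grows at most linearly in $z$, the maximum principle applies.

*Step 3: control in both time directions.* We claim that

$$
|\omega|\le CM\langle z\rangle^2,\qquad|\nabla\omega|\le CM\langle z\rangle
\qquad\text{for }|s|\le c/M. \tag{S7}
$$

For $s\ge0$, the first bound follows directly from (S5) and (S6).

For $s<0$, (S5) gives $\omega(z,s)\ge-CM\langle z\rangle^2$. Semiconcavity then yields

$$
\omega(z,s)\ge\tfrac12\omega(0,s)+\tfrac12\omega(2z,s)-\tfrac\Lambda2|z|^2
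\ge\tfrac12\omega(0,s)-N\langle z\rangle^2,\qquad N=CM .
$$

For $|s|\le c_0/N$, apply (S6) from time $s$ to time $0$. Since $\omega(0,0)=0$, we obtain $\omega(0,s)\le4N$. The upper bound for all $z$ follows from

$$
\omega(z,s)\le2\omega(0,s)-\omega(-z,s)+\Lambda|z|^2 .
$$

For the gradient bound, insert $e=-\langle z\rangle\nabla\omega/|\nabla\omega|$ into

$$
\omega(z+e)\le\omega(z)+\nabla\omega(z)\cdot e+\Lambda|e|^2/2 .
$$

This proves (S7). Part (a) follows by inserting (S7), at $s=0$, into the definition of $M(y')$.

*Step 4: derivatives of $u$.* Set $\hat\omega(\zeta,\sigma)=\omega(\zeta/M,\sigma/M^2)$. By (S7), $|\nabla\hat\omega|\le C$ for $|\zeta|\le3$ and $|\sigma|\le c$.

The function $\hat\omega$ solves an equation of the same form, with flux $\hat H(Q)=M^{-2}\tilde H(MQ)$ and a forcing whose derivatives are bounded on this cylinder. The flux vanishes to second order at $Q=0$. Its derivatives of order $m\ge2$ are bounded by $C_m(M\sqrt\eta)^{m-2}$, and $M\sqrt\eta\le1+U$.

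Repeated application of the first interior estimate to $\nabla\hat\omega$ therefore bounds all its spatial derivatives on $|\zeta|\le2$, $|\sigma|\le c/2$. Scaling back gives (b).

*Step 5: derivatives of $p$.* In the same coordinates, $\hat p(\zeta,\sigma)=p(Z(\sigma/M^2)+\zeta/M,\sigma/M^2)$ solves

$$
-\partial_\sigma\hat p=\Delta\hat p+\operatorname{div}(\hat b\hat p),\qquad\hat b=\nabla\hat H(\nabla\hat\omega).
$$

By Step 4, all spatial derivatives of $\hat b$ are bounded. The two interior estimates, with time reversed, give

$$
|\nabla^m\hat p(0,0)|\le C_m\int_0^{c/2}\!\!\int_{|\zeta|\le1}\hat p\,d\zeta\,d\sigma .
$$

Put $\varrho=(4-|\zeta|^2)_+$ and $\chi=e^{-A\sigma}\varrho^2$. Where $\varrho>0$,

$$
\partial_\sigma\chi+\hat b\cdot\nabla\chi-\Delta\chi\le e^{-A\sigma}\big(-A\varrho^2+C\varrho-32\big)\le0
$$

for a sufficiently large constant $A$. Since $\chi$ is $C^{1,1}$, it follows that $\int\chi\hat p\,d\zeta$ is nonincreasing in $\sigma$. The double integral is therefore at most $C\int_{|\zeta|\le2}\hat p(\zeta,0)\,d\zeta$. Scaling back,

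$$
|\nabla^mp(y)|\le C_mM^{m+d}\int_{|y'-y|\le2/M}p(y')\,dy' .
$$

Part (a) allows us to move the factor $M^{m+d}$ inside the integral, which proves (c). ∎

## Appendix III: Interpolation and quadrature

The interpolation operator has the form

$$
Ig(y)=\sum_jg_j\,\psi\big((y-x_j)/\theta\big),
$$

where $\psi$ is Lipschitz and supported in $[-k,k]^d$. It reproduces polynomials of degree below $2k$. Integrating the reproduction identities over one cell shows that $\int\psi=1$ and that the moments of $\psi$ of orders $1,\dots,2k-1$ vanish.

Define

$$
\pi_j=\mathbb E\,\psi\big((Y_0-x_j)/\theta\big).
$$

Then $\sum_j\pi_j=1$ and $\mathbb E\,Ig(Y_0)=\sum_j\pi_jg_j$.

**Lemma 3.** *Let $e_0=Iu(\cdot,0)-u(\cdot,0)$. For $\theta\le\theta_k$,*

$$
\mathbb E\big[e^{K|e_0(Y_0)|/2}-1\big]\le C\theta^{2k},\qquad
\sum_j\big|\pi_j-\theta^dp(x_j)\big|\le C\theta^{2k}. \tag{S8}
$$

*Proof.* Take $\theta$ small enough that $k\sqrt d\,\theta\le1$. Taylor's theorem and Lemma 2(a,b) give $|e_0|\le C\theta^{2k}M^{2k}$. Since $I$ reproduces affine functions, Lemma 2(a) also gives $|e_0|\le C\theta M$. Using $e^t-1\le te^t$, the first expectation is at most

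$$
C\theta^{2k}\,\mathbb E\big[M^{2k}e^{C\theta M}\big].
$$

For small $\theta$, Lemma 1 bounds this by $C\theta^{2k}$.

The vanishing moments of $\psi$ and Lemma 2(c) give

$$
|\pi_j-\theta^dp(x_j)|\le C\theta^{d+2k}\sup_{|y-x_j|\le1}|\nabla^{2k}p(y)|
\le C\theta^{d+2k}\int_{|y-x_j|\le3}M^{2k+d}p\,dy .
$$

Each point lies in at most $C\theta^{-d}$ of these balls. Summing over $j$ and using Lemma 1 proves the second estimate. ∎

**Stencil truncation.** In step units, $R=a+\sqrt\eta/\theta$ and

$$
|Y_s-x|\le a+\sqrt{2\eta}\,|\mathsf W_{1-s}| .
$$

For small $\theta$, a node outside the stencil contributes to $\pi_j$ only when $|\mathsf W_1|\ge c/\theta$. Gaussian tail bounds therefore give, in step units,

$$
\sum_{|x_j-x|>R}(1+|x_j-x|)\,|\pi_j|\le C\theta^{2k},\qquad
\mathbb E\,(|Y_s-x|-R)_+\le C\theta^{2k}. \tag{S9}
$$

## Appendix IV: Error estimates for general fluxes

**One step.** Suppose the nodal values are $u(x_j,0)+\nu_j$, with $E=\sup_j|\nu_j|\le1$. Let $g(y,s)$ solve (1) from their interpolant, and put $w=g-u$. Then $w(\cdot,0)=e_0+I\nu$ and

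$$
-\tfrac K2|\nabla w|^2\le Lw\le0 .
$$

Both $w$ and $e^{-Kw/2}$ are therefore subsolutions for $L$. By (S1),

$$
-\frac2K\log\mathbb E\,e^{-Kw(Y_0,0)/2}\le w(x,1)\le\mathbb E\,w(Y_0,0).
$$

Lemma 3 gives $\mathbb E|e_0|\le C\theta^{2k}$ and $\sum_j|\pi_j|\le1+C\theta^{2k}$. So the right side is at most $E+C\theta^{2k}$.

For the left side, use $|I\nu|\le CE$, Lemma 3 and a second-order expansion of the exponential:

$$
\mathbb E\,e^{-K(e_0+I\nu)/2}\le\mathbb E\,e^{-KI\nu/2}+C\theta^{2k}
\le1+\tfrac K2E+C(E^2+\theta^{2k}).
$$

Since $x$ is arbitrary,

$$
\|w(\cdot,1)\|_\infty\le E+C_1(E^2+\theta^{2k}). \tag{S10}
$$

**Proof of Theorem 3(a).** Let $E_n$ be the error after $n$ steps, in diffusive units. If $E_n\le2C_1n\theta^{2k}$ and $2C_1n\theta^k\le1$, then $E_n^2\le\theta^{2k}$. By (S10), $E_{n+1}\le2C_1(n+1)\theta^{2k}$. Induction proves the first estimate, since one diffusive unit of $u$ equals $\eta$ in the original units.

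Now use the original units. The nodal errors are at most $\eta\theta^k\le h$, so the interpolants $Ig^n$ have uniformly bounded gradients. By the maximum principle their evolutions do too. Thus (S3) applies to both $u$ and $g^n$. The second estimate follows by applying

$$
\|\nabla w\|_\infty^2\le4\|w\|_\infty\|D^2w\|_\infty
$$

to their difference. ∎

**Comparison from coarse data.** The learned model rests on the fact that ordering at the nodes almost implies ordering everywhere one step later.

**Lemma 4.** *Let $u,u'$ be admissible, with forcings $V,V'$. For $\theta\le\theta_k$ and every $x$, in the original units,*

$$
u(x,\tau)-u'(x,\tau)\le\max_{|x_j-x|\le R}(u-u')(x_j,0)
+\tau\!\!\sup_{|y-x|\le R,\;0\le s\le\tau}\!\!(V-V')+C\tau\theta^k .
$$

*Proof.* Work in step units. Let $g$ solve (1) with forcing $V$ from the data $Iu(\cdot,0)$. By (S10) with $E=0$,

$$
u(x,1)\le g(x,1)+C\theta^{2k}.
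$$

Let $L,Y,p,\pi_j$ now be those of $u'$. Convexity gives $L(g-u')\le V-V'$. Put $w_j=(u-u')(x_j,0)$ and write

$$
Iu-u'=I(u-u')+(Iu'-u').
$$

By (S1) and Lemma 3,

$$
g(x,1)-u'(x,1)\le\sum_j\pi_jw_j+\mathbb E\int_0^1(V-V')(Y_s,s)\,ds+C\theta^{2k}.
$$

Since $V-V'$ is Lipschitz in space, (S9) bounds the forcing term by the stated supremum plus $C\theta^{2k}$.

Let $\mu$ be the maximum of $w_j$ on the stencil. There $-4UR\le w_j-\mu\le0$ and $p(x_j)\ge0$, so

$$
\pi_j(w_j-\mu)\le4UR\,|\pi_j-h^dp(x_j)| .
$$

Outside the stencil, $|w_j-\mu|\le4U|x_j-x|$. Using $\sum_j\pi_j=1$, (S8), (S9) and $R\le C/\theta$, we obtain

$$
\sum_j\pi_jw_j\le\mu+C\theta^{2k-1}.
$$

Since $2k-1\ge k$, the lemma follows. ∎

**Proof of Theorem 4.** The map (5) is monotone and commutes with constants, so it is nonexpansive. Translating the index by one cell changes each forcing term by at most $\tau h\|\nabla V\|_\infty$. Comparing a state with its translate gives the bound on cell averages.

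Now insert exact nodal values into (5), and put $\varepsilon=C\tau\theta^k$. By Lemma 4, every expression in braces is at least $u(x_i,(n+1)\tau)-\varepsilon$.

Next take the example supplied by the coverage assumption, and apply Lemma 4 with the two solutions exchanged to bound its label. The resulting maxima and suprema combine with those in (5) to form the two oscillations. The expression for this example is therefore at most $u(x_i,(n+1)\tau)+\delta+\varepsilon$.

The one-step error is thus at most $\delta+\varepsilon$, and nonexpansiveness gives the bound after $n$ steps. ∎

## Appendix V: Error estimates for Burgers' equation

We use the original units. The function $\phi=e^{-u/2\eta}$ solves

$$
\partial_s\phi=\eta\Delta\phi-\frac{V}{2\eta}\phi. \tag{S11}
$$

**Upper bound in Theorem 1.** If $q>1/4$, predicting zero gives error at most $U\le4Uq$. So assume $q\le1/4$.

We have $\phi(\cdot,0)=G_\tau*\phi(\cdot,-\tau)$. The product formula for Gaussians and Poisson summation give

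$$
h\sum_jG_\tau(x-x_j)G_\tau(x_j-z)=G_{2\tau}(x-z)\Big[1+\vartheta\Big(\frac{x+z}2\Big)\Big],
\qquad
\vartheta(y)=2\sum_{m\ge1}q^{m^2}\cos\frac{2\pi my}h .
$$

Here $|\vartheta|\le2.04q$ and $|\vartheta'|\le4\pi(1.04q)/h$.

Let $\mathbb E_x$ denote the average over $z$ with density proportional to $G_{2\tau}(x-z)\phi(z,-\tau)$. The sum in (3), with exact data and $R=\infty$, equals $\phi(x,\tau)\rho(x)$, where

$$
\rho(x)=1+\mathbb E_x\vartheta\ge0.49 .
$$

The error in $u$ is $2\eta|\log\rho|\le9\eta q$. By monotonicity it is at most $9n\eta q$ after $n$ steps.

For the velocity, differentiation gives

$$
\rho'=\tfrac12\mathbb E_x\vartheta'+\frac{\operatorname{Cov}_x(\vartheta,z)}{4\eta\tau}.
$$

Let $\sigma^2=\mathbb E_x(z-x)^2$. Integration by parts yields

$$
\mathbb E_x\Big[(z-x)\Big(\frac{z-x}{4\eta\tau}+\frac{v(z,-\tau)}{2\eta}\Big)\Big]=1 .
$$

Hence $\sigma^2\le4\eta\tau+2U\tau\sigma$, and so $\sigma\le2U\tau+2\sqrt{\eta\tau}$.

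The hypotheses give $\eta/h\le U/13$ and $\eta/\tau\le U^2/52$. The velocity error is therefore

$$
\frac{2\eta|\rho'|}{\rho}\le\frac q{0.49}\Big[\frac{4.16\pi\eta}h+2.04\big(U+\sqrt{\eta/\tau}\,\big)\Big]\le7Uq. \qquad∎
$$

**Proof of Theorem 2.** Let $\Gamma(x,y)$ be the fundamental solution of (S11) over one step. A function $w$ solves $\partial_sw+\nabla u\cdot\nabla w=\eta\Delta w$ exactly when $w\phi$ solves (S11). Consequently

$$
p(y)=\frac{\Gamma(x,y)\,\phi(y,0)}{\phi(x,\tau)} .
$$

By (S8) and (S9),

$$
\sum_{|x_j-x|\le R}h^d\,\Gamma(x,x_j)\,\phi(x_j,0)=\phi(x,\tau)\big(1+O(\theta^{2k})\big). \tag{S12}
$$

It remains to replace $\Gamma$ by $\Gamma_r=G_s(x-y)e^{-W_r/2\eta}$, evaluated at $s=\tau$. Induction in (4) shows that, uniformly in $x$ and $y$,

$$
|\nabla^mW_r|\le Cs\quad(m\ge1),\qquad
\big|\nabla^m\big(F[W_r]-F[W_{r-1}]\big)\big|\le Cs^r\quad(m\ge0).
$$

Indeed, each spatial derivative of the integrand in (4) brings a factor $\sigma/s\le1$, and the integration gains one power of $s$.

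Equation (4) also gives

$$
\partial_sW_r+\frac{x-y}s\cdot\nabla W_r=F[W_{r-1}].
$$

Direct substitution then shows that $\Gamma_r$ is the fundamental solution of (S11) with $V$ replaced by $V+F[W_{r-1}]-F[W_r]$. The Feynman–Kac formula yields

$$
|\log(\Gamma_r/\Gamma)|\le C\tau^{r+1}/\eta .
$$

Together with (S12), this bounds the one-step error of (3) by $C(\eta\theta^{2k}+\tau^{r+1})$. Monotonicity completes the proof. ∎

## Appendix VI: Limits on all closures

Both proofs exhibit two admissible solutions with identical coarse data at time zero. A closure makes the same prediction for both, so for one of them it errs by at least half their difference. We use the original units and put $\xi=\pi/h$, so that $q=e^{-2\eta\xi^2\tau}$.

**Lower bound in Theorem 1.** Since $h\le U\tau/4$, we can choose $U_0\in[U/4,U/2]$ with $U_0\tau\in h/2+h\mathbb Z$. Define

$$
f_\pm=1\pm\tfrac12e^{-\eta\xi^2(s+\tau)}\sin\xi(x-U_0s),\qquad
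\phi_\pm=e^{U_0^2s/4\eta}\big(e^{-U_0x/2\eta}f_\pm+e^{U_0x/2\eta}\big).
$$

These are positive solutions of the heat equation for $s\ge-\tau$. Their velocities $v_\pm=-2\eta\,\partial_x\log\phi_\pm$ are convex combinations of $-U_0$ and $U_0-2\eta\,\partial_xf_\pm/f_\pm$. Hence

$$
|v_\pm|\le U/2+2\pi\eta/h\le U,
$$

and both solutions are admissible.

At $s=0$, $f_\pm=1$ at every node, so the coarse data coincide. At $(x,s)=(0,\tau)$, we have $\partial_xf_\pm=0$, and the two values of $f_\pm$ are $1+q/2$ and $1-q/2$ in some order. The two velocities there are

$$
\frac{U_0q}{4+q}\qquad\text{and}\qquad-\frac{U_0q}{4-q}.
$$

They differ by at least $U_0q/2\ge Uq/8$. ∎

**Proof of Theorem 3(b).** It suffices to consider solutions that depend on one coordinate. Since $H''\ge\kappa$, there is a $P$ with

$$
|P|\le\frac h{2\kappa\tau},\qquad H'(P)\tau\in\frac h2+h\mathbb Z .
$$

The first solution is $Px-H(P)s$. To construct the second, set $A=q/(4\tau K\xi^2)$ and

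$$
w_{\rm lin}=Ae^{-\eta\xi^2(s+\tau)}\sin\xi\big(x-x_0-H'(P)s\big).
$$

Let $Px-H(P)s+w$ solve (1) with $w=w_{\rm lin}$ at $s=-\tau$. The maximum principle gives $|\partial_xw|\le A\xi$. Since $|P|+A\xi\le h/(\kappa\tau)\le U$, both solutions are admissible.

The nonlinear remainder in the equation for $w$ is at most $KA^2\xi^2/2$. For $|s|\le\tau$, therefore,

$$
|w-w_{\rm lin}|\le\tau KA^2\xi^2=Aq/4. \tag{S13}
$$

The function $w$ is $2h$-periodic in $x$, and changing $x_0$ translates it. So $w(h,0)-w(0,0)$ changes sign when $x_0$ increases by $h$. Choose $x_0$ so that this difference vanishes. The two solutions then have identical cell averages at time zero.

By (S13) at $s=0$, we have $2A\sqrt q\,|\sin\xi x_0|\le Aq/2$, so $|\sin\xi x_0|\le1/4$. At $s=\tau$, the choice of $P$ and (S13) give

$$
|w(h,\tau)-w(0,\tau)|\ge2Aq\,|\cos\xi x_0|-Aq/2\ge Aq .
$$

The cell averages on $[0,h]$ thus differ by at least

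$$
\frac{Aq}h=\frac{hq^2}{4\pi^2K\tau}.
$$

Half of this is the stated bound. ∎
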